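\documentclass[letterpaper,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Continuity of the Density of States of a Schr\"odinger Operator on
$\RR^5$ with a Bounded Potential Whose Correlations Decay Faster Than $1/|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators $-\Delta+V$ on $\RR^5$ with $V$ bounded
and measurable. We assume that the averages of $V$ over cubes of side $r$
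differ from a constant by $o(r^{-1/2})$ in mean square. We prove that the
density of states then has no atoms. If the difference is $O(r^{-a/2})$ with
$1<a<2$, an interval of length $\ep$ has mass at most
$C(\log 1/\ep)^{-\kappa}$ for every $\kappa<(a-1)/(a+4)$. In particular, the
integrated density of states is continuous for every bounded ergodic potential
on $\RR^5$ whose covariance is $o(1/|x|)$. No smoothness, independence, or
regularity of the distribution of $V$ is required.
\end{abstract}

\section{Introduction}

Let $V:\RR^d\to\RR$ be bounded and measurable, and let $H=-\Delta+V$ on
$L^2(\RR^d)$. Denote by $H_R$ the operator with Dirichlet conditions on
$\Lambda_R=[-R/2,R/2]^d$, and by $n_R(E,\ep)$ the number of its eigenvalues in
$[E-\ep,E+\ep]$, counted with multiplicity. We study
\[
\eta(E,\ep)=\limsup_{R\to\infty}R^{-d}\,n_R(E,\ep).
\]
If $V$ is a typical realization of an ergodic field, the normalized eigenvalue
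counting measures converge vaguely to the density of states measure (see
\cite{PF}). This measure gives mass at most $\eta(E,\ep)$ to $(E-\ep,E+\ep)$.
Its distribution function is the integrated density of states (IDS).

On the lattice $\ZZ^d$ the IDS is always log-H\"older continuous, by a theorem
of Craig and Simon \cite{CS}. Its continuity in the continuum is Problem 14 on
Simon's list \cite{Si}. The strongest general result is due to Bourgain and
Klein \cite{BK}. For every bounded potential in dimension $d\le3$ they proved
$\eta(E,\ep)\le C(\log1/\ep)^{-\kappa_d}$, with $\kappa_1=1$, $\kappa_2=1/4$,
$\kappa_3=1/8$. Their proof compares the exponent $d/(d-1)$, which comes from a
dimension count, with the exponent $4/3$ of quantitative unique continuation,
and so it stops at $d=3$. The results we know in higher dimensions use special
structure. This may be periodicity \cite{Th}, independent couplings with a
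continuous distribution \cite{CHK}, or independent couplings together with an
energy in the region of localization \cite{GK}.

Our purpose is to treat dimension five, at all energies, under a hypothesis on
the two-point function alone. We count eigenvalues by subharmonicity, from an
upper bound for a determinant on a complex domain and a lower bound at one
point. Goldstein and Schlag \cite{GS} and Binder and Voda \cite{BV} count
eigenvalues of quasiperiodic Jacobi matrices in this way, with the energy or
the phase as the variable. Our variable is the complex quasimomentum of Thomas
\cite{Th}. Thomas's argument needs an invertible operator at some complex
quasimomentum. We show that invertibility up to a perturbation of small rank per
unit volume is enough. We obtain this weaker property by averaging over the
direction of the quasimomentum, a device of Haberman and Tataru \cite{HT} in the
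Calder\'on problem. Unique continuation plays no role.

Fix a real constant $\bar V$. For $r>0$ put
\[
V_r(x)=r^{-d}\int_{[0,r]^d}V(x+y)\,dy,\qquad
v(r)=\limsup_{R\to\infty}R^{-d}\int_{\Lambda_R}|V_r-\bar V|^2\,dx .
\]

\begin{mainthm}
Let $d=5$ and $E\in\RR$, and let $K\ge1$ satisfy
$\|V\|_\infty+|\bar V|+|E|\le K$.
\begin{enumerate}
\item[(i)] There is a constant $C_0=C_0(K)$ such that
\[
\lim_{\ep\to0}\eta(E,\ep)\le C_0\limsup_{r\to\infty}\,r\,v(r).
\]
In particular the limit is zero if $v(r)=o(1/r)$.
\item[(ii)] Suppose that $v(r)\le Ar^{-a}$ for $r\ge1$, where $1<a<2$, and let
$0<\kappa<(a-1)/(a+4)$. There are positive constants $C_1$ and $\ep_0$,
depending only on $K,A,a,\kappa$, such that
\[
\eta(E,\ep)\le C_1\,(\log 1/\ep)^{-\kappa},\qquad 0<\ep\le\ep_0 .
\]
\end{enumerate}
\end{mainthm}

Suppose that $V$ is a bounded, jointly measurable field which is ergodic under
$\RR^5$ or $\ZZ^5$, and take $\bar V=\int_{[0,1]^5}\mathbb E V$. By the ergodic
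theorem, almost surely
\[
v(r)=\int_{[0,1]^5}\mathbb E|V_r(x)-\bar V|^2dx
\le \frac{C}{r^{2}}+\frac{C}{r^{5}}\int_{|y|\le 3r}
\sup_x|\Cov(V(x),V(x+y))|\,dy
\]
for $r\ge1$. Thus the IDS is continuous if the covariance is $o(1/|y|)$, and it
has the modulus in (ii) if the covariance is $O(|y|^{-a})$. Integrability of the
covariance is not needed.

The theorem also applies to individual potentials. Let
$V=\sum_{n\in\ZZ^5}u(\cdot-x_n)$, where $u$ is bounded with compact support and
the $x_n$ are arbitrary points with $\sup_n|x_n-n|<\infty$. Then
$|V_r-\int u|\le C/r$, so (ii) holds for every $\kappa<1/6$.

We do not solve Simon's problem in full. In dimension five our result leaves out
potentials with $\limsup rv(r)>0$, and in dimension six and higher our estimate
does not give continuity. The Main Theorem will be deduced from a bound at a
single scale, Theorem~\ref{thm:scale}, which holds for all $d\ge4$.

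\section{Preliminaries}

We first fix the notation and describe the argument. From now on $d\ge4$, and
$K\ge1$ satisfies $\|V\|_\infty+|\bar V|+|E|\le K$. The letter $C$ denotes
positive constants depending only on $d$ and $K$. The parameter $\tau$ satisfies
$\tau\ge\tau_0$, where $\tau_0=\tau_0(d,K)$ is large. In particular
$\tau^2\ge8K$.

Identify $\Lambda_R$ with the torus $\TT_R=\RR^d/R\ZZ^d$, and regard
$V|_{\Lambda_R}$ as a function on it. The frequencies of $\TT_R$ form the
lattice $\Gamma_R=(2\pi/R)\ZZ^d$. Let $D=-i\nabla$. For a unit vector
$\theta\in\RR^d$ and $z\in\mathbb C$ define
\[
P(z)=(D+z\theta)\cdot(D+z\theta)+V-E
\]
on $H^2(\TT_R)$. For an operator $T$ and $s>0$, let $\nu(T,s)$ be the largest
dimension of a subspace of its domain on which $\|Tu\|\le s\|u\|$. For a square
matrix this is the number of singular values not exceeding $s$.

Eigenvalues of $H_R$ within $\ep$ of $E$ make $\nu(P(t),3\ep)$ large for
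\emph{every} real $t$. Subharmonicity transfers a fixed proportion of this count
to $z=i\tau$. At that point the symbol of the constant coefficient part is small
only near a sphere of codimension two. The set where it is at most $1$ has
volume of order $\tau^{d-4}$. A Fourier mode of $V$ with frequency $\zeta$ maps
only part of this set into the set itself. On average over $\theta$, that part
has relative size at most $C(\tau|\zeta|)^{-2}$. This gains two powers of
$\tau$, except at low frequencies, and the low frequencies are controlled by
$v$.

The transfer from the real axis to $i\tau$ is the following lemma.

\begin{lem}\label{lem:transfer}
Let $F$ be an $n\times n$ matrix function, holomorphic near
$\{|z|\le2\tau\}$, with $\|F\|\le M$ on this disk and $M\ge1$. Let
$0<s,\gamma<1$. If $\nu(F(t),s)\ge n_0$ for all $t\in[-2\tau,2\tau]$ and
$\nu(F(i\tau),\gamma)\le m$, then
\[
n_0\le 3m+3n\,\frac{\log(2M/\gamma)}{\log(1/s)} .
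\]
\end{lem}

\begin{proof}
We may assume $n_0\ge0$. Write $F(i\tau)=U|F(i\tau)|$ with $U$ unitary, and put
$G(z)=F(z)+sU$. If $s_j$ are the singular values of $F(i\tau)$, then
\[
|\det G(i\tau)|=\prod_j(s_j+s)\ge s^m\gamma^n .
\]
On the whole disk $|\det G|\le(2M)^n$. For real $t$, at least $n_0$ singular
values of $G(t)$ are at most $2s$, so $|\det G(t)|\le s^{n_0}(2M)^n$.

The function $\log|\det G|$ is subharmonic in the upper half of the disk. The
harmonic measure of the diameter at the point $i\tau$ is
$\frac4\pi\arctan2-1>\frac13$. Therefore
\[
m\log s+n\log\gamma\le n\log(2M)+\tfrac13n_0\log s,
\]
which is the claim.
\end{proof}

\section{Estimates for Real Quasimomenta}

We begin by passing from the Dirichlet problem to the torus.

\begin{lem}\label{lem:real}
Let $0<\ep<1$ and $R\ge C/\ep$. For every $\theta$ and every real $t$,
\[
\nu(P(t),3\ep)\ge n_R(E,\ep)-C\ep^{-1}R^{d-1}.
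\]
\end{lem}

\begin{proof}
Let $Y$ be the spectral subspace of $H_R$ for $[E-\ep,E+\ep]$, with orthogonal
projection $\Pi_Y$. For $u\in Y$ we have $\|\nabla u\|^2\le(K+1)\|u\|^2$.

Given $w\ge1$ and $R\ge 4w$, choose a smooth $\chi$ with $0\le\chi\le1$,
compactly supported in the interior of $\Lambda_R$. We require that $\chi=1$ at
distance at least $w$ from the boundary and that
$|\nabla\chi|+|\Delta\chi|\le C/w$. Taking $w=C/\ep$ with $C$ large gives
\[
\|(H-E)\chi u\|\le\ep\|u\|+2\|\nabla\chi\cdot\nabla u\|+\|(\Delta\chi)u\|
\le2\ep\|u\|,\qquad u\in Y.
\]

We have $\Pi_Y\le e^{E+1}e^{-H_R}$, and the kernel of $e^{-H_R}$ is at most
$e^{\|V\|_\infty}(4\pi)^{-d/2}$. So the nonnegative operator
$\Pi_Y(1-\chi^2)\Pi_Y$ has trace at most $CwR^{d-1}$. Hence
$\|\chi u\|^2\ge\frac12\|u\|^2$ on a subspace $Y'\subset Y$ of codimension at
most $CwR^{d-1}$. The space $X=\chi Y'$ has the same dimension as $Y'$, and
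$\|(H-E)f\|\le3\ep\|f\|$ for $f\in X$.

The elements of $X$ vanish near the boundary. Consequently
$e^{-it\theta\cdot x}f\in H^2(\TT_R)$ for $f\in X$, and
$P(t)e^{-it\theta\cdot x}f=e^{-it\theta\cdot x}(H-E)f$.
\end{proof}

To use Lemma~\ref{lem:transfer} we eliminate the high frequencies.

\begin{lem}\label{lem:schur}
For $R\ge1$ there is an $n\times n$ matrix function $F$, holomorphic near
$\{|z|\le2\tau\}$, with $n\le C(R\tau)^d$, such that for $|z|\le2\tau$ and
$0<s\le1$ we have $\|F(z)\|\le150\tau^2$ and
\[
\nu(F(z),s)\le\nu(P(z),s)\le\nu(F(z),4s).
\]
\end{lem}

\begin{proof}
Split $L^2(\TT_R)$ into the frequencies $|\xi|\le10\tau$ and $|\xi|>10\tau$, and
write $P=(P_{jk})_{j,k=1,2}$ accordingly. Let $n$ be the dimension of the first
summand. For $|z|\le2\tau$ we have $\|P_{11}\|\le144\tau^2+K$ and
$\|P_{12}\|,\|P_{21}\|\le K$. For $|\xi|>10\tau$,
\[
\bigl||\xi|^2+2z\,\theta\cdot\xi+z^2\bigr|\ge|\xi|^2-4\tau|\xi|-4\tau^2
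\ge\tfrac12|\xi|^2 .
\]
So $P_{22}$ is invertible, with $\|P_{22}^{-1}\|\le1/(49\tau^2)$, and its inverse
is holomorphic near the disk. Put $F=P_{11}-P_{12}P_{22}^{-1}P_{21}$. Then
$\|F\|\le150\tau^2$ and
\[
P=T_1\begin{pmatrix}F&0\\0&P_{22}\end{pmatrix}T_2,\qquad
T_1=\begin{pmatrix}1&P_{12}P_{22}^{-1}\\0&1\end{pmatrix},\quad
T_2=\begin{pmatrix}1&0\\P_{22}^{-1}P_{21}&1\end{pmatrix}.
\]
The operators $T_1^{\pm1}$ and $T_2^{\pm1}$ have norm at most $2$, and
$T_2^{\pm1}$ preserve $H^2$.

If $\|Fg\|\le s\|g\|$, then $u=T_2^{-1}(g,0)$ satisfies
$\|Pu\|=\|Fg\|\le s\|u\|$. This proves the first inequality.

Conversely, suppose that $\|Pu\|\le s\|u\|$ and let $(g_1,g_2)=T_2u$. Then
\[
\|Fg_1\|^2+\|P_{22}g_2\|^2\le16s^2\bigl(\|g_1\|^2+\|g_2\|^2\bigr).
\]
Since $\|P_{22}g_2\|\ge49\|g_2\|$, it follows that $\|Fg_1\|\le4s\|g_1\|$, and
that $g_1=0$ only if $u=0$. This proves the second inequality.
\end{proof}

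\section{Estimates for Imaginary Quasimomenta}

Put $W=V-\bar V$. Then $\|W\|_\infty\le K$ and
\[
P(i\tau)=p_\theta(D)+W,\qquad
p_\theta(\xi)=|\xi|^2-\tau^2+\bar V-E+2i\tau\,\theta\cdot\xi .
\]
Let $S_\theta(\alpha)=\{\xi\in\RR^d:|p_\theta(\xi)|\le\alpha\}$. We write
$\langle\cdot\rangle$ for the average over $\theta\in S^{d-1}$. The first lemma
contains the gain of two powers of $\tau$.

\begin{lem}\label{lem:volume}
Let $0<\alpha\le\beta\le\tau^2/8$ and $\zeta\in\RR^d$. Then
$\mes S_\theta(\alpha)\le C\alpha^2\tau^{d-4}$, and
\[
\bigl\langle\mes\{\xi\in S_\theta(\alpha):\xi+\zeta\in S_\theta(\beta)\}
\bigr\rangle\le C\alpha^2\tau^{d-4}
\min\Bigl(1,\frac{\beta^2}{\tau^2|\zeta|^2}\Bigr).
\]
\end{lem}

\begin{proof}
On $S_\theta(\alpha)$ we have $\frac34\tau^2\le|\xi|^2\le\frac54\tau^2$ and
$|\theta\cdot\xi|\le\alpha/(2\tau)\le\tau/16$. The radius $|\xi|$ is confined to
an interval of length $C\alpha/\tau$. On each sphere, the condition on
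$\theta\cdot\xi$ defines a band of area at most $C\tau^{d-2}\alpha/\tau$. This
gives the first bound.

For the second we may assume $\zeta\ne0$. By rotation invariance we may fix
$\theta$ and average over $\zeta=|\zeta|\omega$, with $\omega\in S^{d-1}$. Fix
$\xi\in S_\theta(\alpha)$. If $\xi+\zeta\in S_\theta(\beta)$, then
\[
\bigl|2\xi\cdot\zeta+|\zeta|^2+2i\tau\,\theta\cdot\zeta\bigr|
=|p_\theta(\xi+\zeta)-p_\theta(\xi)|\le2\beta .
\]
So each of $\theta\cdot\omega$ and $(\xi/|\xi|)\cdot\omega$ lies in a prescribed
interval of length $C\beta/(\tau|\zeta|)$. The angle between $\theta$ and $\xi$
is bounded away from $0$ and $\pi$. Hence the projection of $\omega$ to the
plane they span lies in a set of area at most $C\beta^2/(\tau|\zeta|)^2$.

The projection of the uniform measure on $S^{d-1}$ to a plane has density
proportional to $(1-|y|^2)^{(d-4)/2}$, which is bounded because $d\ge4$.
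Integration over $\xi\in S_\theta(\alpha)$ finishes the proof.
\end{proof}

Let $j_0$ be the integer for which $\delta=2^{j_0}$ satisfies
$1/(2\tau)<\delta\le1/\tau$. We need the lattice form of
Lemma~\ref{lem:volume}. Suppose that $R\ge C\tau^2$ and
$\delta\le\alpha\le\beta\le\tau^2/16$. Since $|\nabla p_\theta|\le C\tau$ for
$|\xi|\le2\tau$, the lattice cell at a point of $S_\theta(\alpha)$ is contained
in $S_\theta(2\alpha)$, and the same holds for $\beta$. Thus, for
$\zeta\in\Gamma_R$,
\begin{gather}
\#\bigl(\Gamma_R\cap S_\theta(\alpha)\bigr)\le CR^d\alpha^2\tau^{d-4},
\label{eq:count1}\\
\bigl\langle\#\{\xi\in\Gamma_R\cap S_\theta(\alpha):
\xi+\zeta\in S_\theta(\beta)\}\bigr\rangle
\le CR^d\alpha^2\tau^{d-4}\min\Bigl(1,\frac{\beta^2}{\tau^2|\zeta|^2}\Bigr).
\label{eq:count2}
\end{gather}

Next we relate the low frequencies of $W$ to $v$. Define
\[
\widehat W(\zeta)=R^{-d}\int_{\Lambda_R}We^{-i\zeta\cdot x}dx,\qquad
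\sigma_R(t)=\sum_{\zeta\in\Gamma_R,\ |\zeta|\le t}|\widehat W(\zeta)|^2 .
\]

\begin{lem}\label{lem:low}
We have $\sigma_R\le K^2$, and $\limsup_{R\to\infty}\sigma_R(1/r)\le Cv(r)$ for
every $r>0$.
\end{lem}

\begin{proof}
The first claim is Parseval's identity. Averaging over a cube of side $r$ on
$\TT_R$ is a Fourier multiplier of modulus
$\prod_k|\sin(r\zeta_k/2)/(r\zeta_k/2)|$. This is bounded below by a positive
constant when $|\zeta|\le1/r$. The average of $W$ taken on the torus agrees with
$V_r-\bar V$ outside a boundary layer of volume $O(rR^{d-1})$. Parseval's
identity now gives the second claim.
\end{proof}

Put $c_k=1$ for $k\le0$ and $c_k=k4^{-k}$ for $k\ge1$.

\begin{prop}\label{prop:imag}
For every $R\ge C\tau^2$ there is a unit vector $\theta$ such that
\[
\nu\bigl(P(i\tau),\delta/4\bigr)\le CR^d\tau^{d-4}
\Bigl(\tau^{-2}+\sum_{k>j_0}c_k\,\sigma_R(2^k/\tau)\Bigr).
\]
\end{prop}

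\begin{proof}
Let $\Pi_*$ be the projection onto the frequencies with $|p_\theta|\le\delta$.
For $j>j_0$ let $\Pi_j$ be the projection onto those with
$2^{j-1}<|p_\theta|\le2^j$. Define
\[
\rho=|p_\theta(D)|^{-1/2}(1-\Pi_*),\qquad B=\rho W\rho,\qquad
B_{jl}=\Pi_jB\Pi_l .
\]
Then $\|B_{jl}\|\le2K2^{-(j+l)/2}$. The blocks with a fixed value $h$ of $j+l$
have mutually orthogonal initial spaces and mutually orthogonal ranges. So their
sum has norm at most $2K2^{-h/2}$. Choose an integer $h_0=h_0(K)$ with
$\sum_{h>h_0}2K2^{-h/2}\le1/4$, and put
\[
B'=\sum_{j+l\le h_0}B_{jl}.
\]
This is a finite sum, and $\|B-B'\|\le1/4$.

We claim that
\begin{equation}\label{eq:nu}
\nu\bigl(P(i\tau),\delta/4\bigr)\le\rank\Pi_*+16\|B'\|_{HS}^2 .
\end{equation}
Indeed, $B'$ has at most $16\|B'\|_{HS}^2$ singular values larger than $1/4$.
Consider the $u\in H^2(\TT_R)$ for which $\Pi_*u=0$ and
$g=|p_\theta(D)|^{1/2}u$ is orthogonal to the corresponding right singular
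vectors. They form a subspace whose codimension is at most the right side of
\eqref{eq:nu}. For such $u$ we have $u=\rho g$ and $\|Bg\|\le\|g\|/2$, and
\[
\rho P(i\tau)u=\frac{p_\theta(D)}{|p_\theta(D)|}\,g+Bg .
\]
Therefore
\[
\delta^{-1/2}\|P(i\tau)u\|\ge\|\rho P(i\tau)u\|\ge\tfrac12\|g\|
\ge\tfrac12\delta^{1/2}\|u\| .
\]
This proves \eqref{eq:nu}. By \eqref{eq:count1},
$\rank\Pi_*\le CR^d\tau^{d-6}$ for every $\theta$.

It remains to average $\|B'\|_{HS}^2$. Since $B_{lj}=B_{jl}^*$, it suffices to
consider $j_0<j\le l$ with $j+l\le h_0$. For these indices
$2^l\le2^{h_0+1}\tau\le\tau^2/16$, if $\tau_0$ is large. The matrix element of
$W$ between the frequencies $\xi$ and $\xi+\zeta$ is $\widehat W(\zeta)$. Hence
\[
\|B_{lj}\|_{HS}^2\le4\cdot2^{-j-l}\sum_{\zeta\in\Gamma_R}|\widehat W(\zeta)|^2\,
\#\{\xi\in\Gamma_R\cap S_\theta(2^j):\xi+\zeta\in S_\theta(2^l)\}.
\]
We apply \eqref{eq:count2} together with the inequality
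\[
\min\Bigl(1,\frac{4^l}{\tau^2|\zeta|^2}\Bigr)
\le4\sum_{k\ge l}4^{l-k}\,\mathbf 1_{\{|\zeta|\le2^k/\tau\}}
\]
and obtain
\[
\bigl\langle\|B_{lj}\|_{HS}^2\bigr\rangle
\le CR^d\tau^{d-4}\,2^{j-l}\sum_{k\ge l}4^{l-k}\sigma_R(2^k/\tau).
\]
For fixed $l$, the sum of $2^{j-l}$ over $j\le\min(l,h_0-l)$ is at most
$C\min(1,4^{-l})$. For fixed $k$,
\[
\sum_{l\le k}\min(1,4^{-l})\,4^{l-k}\le Cc_k .
\]
It follows that
\[
\bigl\langle\|B'\|_{HS}^2\bigr\rangle
\le CR^d\tau^{d-4}\sum_{k>j_0}c_k\,\sigma_R(2^k/\tau).
\]
We choose a $\theta$ for which $\|B'\|_{HS}^2$ does not exceed its average.
\end{proof}

We can now bound the number of eigenvalues.

\begin{thm}\label{thm:scale}
Let $d\ge4$ and $\|V\|_\infty+|\bar V|+|E|\le K$, with $K\ge1$. Put
\[
\Theta(\tau)=\sum_{k\le0}v(2^{-k}\tau)+\sum_{k\ge1}k4^{-k}\,v(2^{-k}\tau).
\]
There are constants $C$ and $\tau_0$, depending only on $d$ and $K$, such that
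for all $\tau\ge\tau_0$ and $0<\ep\le1/144$,
\begin{equation}\label{eq:scale}
\eta(E,\ep)\le C\Bigl(\tau^{d-4}\Theta(\tau)+\tau^{d-6}
+\frac{\tau^d\log\tau}{\log(1/\ep)}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Fix $\tau$ and $\ep$, and let $R$ be large. Take $\theta$ from
Proposition~\ref{prop:imag}, and let $m_R$ be the bound given there. Let $F$ be
the matrix function of Lemma~\ref{lem:schur} for this $\theta$. Then
$\nu(F(i\tau),\delta/4)\le m_R$. By Lemmas~\ref{lem:real} and~\ref{lem:schur},
\[
\nu(F(t),12\ep)\ge n_R(E,\ep)-C\ep^{-1}R^{d-1},\qquad -2\tau\le t\le2\tau .
\]
We apply Lemma~\ref{lem:transfer} with $s=12\ep$, $\gamma=\delta/4$ and
$M=150\tau^2$. Since $\log(1/s)\ge\frac12\log(1/\ep)$, this gives
\[
n_R(E,\ep)\le C\ep^{-1}R^{d-1}+3m_R+C(R\tau)^d\,\frac{\log\tau}{\log(1/\ep)} .
\]
Divide by $R^d$ and let $R\to\infty$. We have $\sigma_R\le K^2$ and
$\sum_{k>j_0}c_k<\infty$, so the upper limit can be taken inside the sum
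defining $m_R$. By Lemma~\ref{lem:low},
\[
\limsup_{R\to\infty}R^{-d}m_R\le C\tau^{d-4}\bigl(\tau^{-2}+\Theta(\tau)\bigr).
\]
This proves \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $d=5$. For $0<b<2$,
\begin{equation}\label{eq:power}
\sum_{k\in\ZZ}c_k\,(2^{-k}\tau)^{-b}=C_b\,\tau^{-b},\qquad C_b<\infty .
\end{equation}
We also have $v\le K^2$ everywhere.

For (i) we may assume that $\limsup rv(r)$ is finite. Let $A$ be any larger
number, and choose $r_0$ so that $v(r)\le A/r$ for $r\ge r_0$. Then
$v(r)\le A/r+K^2(r_0/r)^{3/2}$ for all $r>0$. Letting $\ep\to0$ in
\eqref{eq:scale} and using \eqref{eq:power}, we get
\[
\lim_{\ep\to0}\eta(E,\ep)\le C\bigl(A+K^2r_0^{3/2}\tau^{-1/2}+\tau^{-1}\bigr).
\]
Now let $\tau\to\infty$, and then let $A$ decrease to $\limsup rv(r)$.

For (ii) we have $v(r)\le(A+K^2)r^{-a}$ for all $r>0$. Write
$\ell=\log(1/\ep)$. By \eqref{eq:scale} and \eqref{eq:power},
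\[
\eta(E,\ep)\le C'\bigl(\tau^{1-a}+\ell^{-1}\tau^5\log\tau\bigr),
\qquad C'=C'(K,A,a).
\]
For small $\ep$ we may take $\tau=\ell^{1/(a+4)}$. The right side is then at
most $2C'\ell^{-(a-1)/(a+4)}\log\ell$, and (ii) follows.
\end{proof}

\end{document}
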